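\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\H{{\mathbb H}}
\def\R{{\mathbb R}}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\J{\mathcal J}
\def\M{\mathcal M}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{\partial}
\def\eps{\varepsilon}
\def\l{\lambda}
\def\si{\sigma}
\def\la{\lessapprox}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\DIV}{div}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering for NLS on hyperbolic space at low regularity]
{Scattering theory for nonlinear Schr\"odinger equations on hyperbolic
space at almost critical regularity}
\author{Claude}
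\date{Autonomous unpublished manuscript}

\begin{abstract}
We study defocusing nonlinear Schr\"odinger equations on hyperbolic
space, for large data of infinite energy and without symmetry. For the
cubic equation on $\H^3$, and for every odd power from five upwards on
$\H^2$, we prove global existence and asymptotic completeness in $H^s$
for all $s<1$ above the critical index. This range is optimal, except
possibly for the critical index itself. We also obtain scattering below
the energy space for every intercritical power in every dimension
$n\ge2$. The proofs rely on weighted estimates for high frequency waves
and on a Morawetz inequality.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We are concerned with the large time behavior of rough solutions to
\begin{equation}\label{eq:nls}
 i\d_tu+\Delta_{\H^n}u=|u|^{2\si}u\quad;\quad u_{\mid t=0}=\varphi,
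\end{equation}
where $\H^n$ is the real hyperbolic space of dimension $n\ge2$. Set
$U(t)=e^{it\Delta_{\H^n}}$. Solutions are always understood in the mild
sense:
\begin{equation*}
 u(t)=U(t)\varphi-i\int_0^tU(t-t')\left(|u|^{2\si}u\right)(t')\,dt'.
\end{equation*}
We assume throughout that $2/n<\si<2/(n-2)$. In other words, the critical
index
\begin{equation*}
 s_c=\frac n2-\frac1\si
\end{equation*}
lies in $]0,1[$.
\smallbreak

Banica, Carles and Staffilani \cite{BCS} proved asymptotic completeness
in $H^1(\H^3)$ for $2/3<\si<2$, and for all $0<\si<2$ in the radial case.
Radial data in higher dimensions were treated in \cite{BCD}. Ionescu and
Staffilani \cite{IS} then settled the case of $H^1$ data for all $n\ge2$
and $0<\si<2/(n-2)$. For the energy-critical power, see \cite{IPS,ZZZ},
and for the radial mass-critical problem on $\H^3$, see \cite{WY}.

Much less is known for large data in $H^s$ with $s_c<s<1$. Scattering was
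obtained for \emph{radial} data by Staffilani and Yu \cite{SY} on $\H^2$,
for $\si\ge1$ and $s>(6\si-3)/(6\si-2)$, and by Ma \cite{Ma} for the
cubic equation on $\H^3$, for $s>15/16$. Without symmetry, Gavrus
\cite{Ga} proved global well-posedness for the cubic equation on $\H^2$,
which is mass-critical, for $s>4/7$.
\smallbreak

Our first result deals with all the intercritical cases where $\si$ is an
integer.

\begin{theo}\label{theo:int}
Let $n=3$ and $\si=1$, or let $n=2$ and let $\si\ge2$ be an integer. Let
$s_c<s<1$. There exists $\rho>2$ such that for any
$\varphi\in H^s(\H^n)$, \eqref{eq:nls} has a unique global solution
\begin{equation*}
 u\in C(\R;H^s)\cap L^2_{\rm loc}(\R;L^\rho).
\end{equation*}
The map $\varphi\mapsto u$ is continuous from $H^s$ to
$L^\infty(\R;H^s)$, and
\begin{equation*}
 \|u\|_{L^\infty(\R;H^s)}+\|u\|_{L^{2\si+2}(\R\times\H^n)}
 \le C\left(n,\si,s,\|\varphi\|_{H^s}\right).
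\end{equation*}
Moreover, there exist $u_\pm\in H^s(\H^n)$ such that
\begin{equation*}
 \|u(t)-U(t)u_\pm\|_{H^s}\to0\quad\text{as }t\to\pm\infty.
\end{equation*}
\end{theo}

For the cubic equation on $\H^3$, the condition $s>15/16$ thus becomes
$s>1/2$, and the radial assumption is removed. One cannot go below $s_c$:
for $s<s_c$, the flow is not uniformly continuous on bounded subsets of
$H^s$, even for short times \cite[Appendix~A]{BCS}.
\smallbreak

The second result covers every intercritical power, in every dimension.

\begin{theo}\label{theo:gen}
Let $n\ge2$ and $2/n<\si<2/(n-2)$. The conclusions of
Theorem~\ref{theo:int} hold as soon as
\begin{equation}\label{eq:thr}
 \max\left(\frac{3+3s_c}{5+s_c},\ \frac{n\si}{2\si+2}\right)<s<1.
\end{equation}
\end{theo}

This interval is never empty. The second entry of the maximum ensures that
$H^s\subset L^{2\si+2}$, and it can be dropped when $n\le3$. Condition
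\eqref{eq:thr} reads $s>(15\si-6)/(13\si-2)$ on $\H^3$, and
$s>(6\si-3)/(6\si-1)$ on $\H^2$.

\begin{rema}
One would like the same statement for all $\si$ and all $s\ge s_c$. We do
not prove this. The endpoint $s=s_c$ is left open, because our argument
absorbs its losses with a power gain proportional to $s-s_c$. When $\si$
is not an integer, a gap remains between $s_c$ and \eqref{eq:thr},
because the proof of Theorem~\ref{theo:int} differentiates the
nonlinearity many times.
\end{rema}

The Euclidean counterpart of Theorem~\ref{theo:int} is due to Dodson
\cite{Do} for radial data. For general data it was proved very recently,
by Su and Zhao \cite{SZ} on $\R^3$ and by Wang \cite{Wa} on $\R^2$. See
also \cite{MMSZ} for more general powers, and \cite{CSSWZ} for radial data
in $\dot H^{1/2}(\R^3)$. As in these works, and following \cite{Bo,CKSTT},
we show that a truncated energy is almost conserved. Two ideas in our
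proof are central in \cite{SZ}: the low frequency factors are controlled
by their energy rather than by their mass, and a polynomial loss is
removed by iterating over frequency thresholds.

The proofs in \cite{SZ,Wa} use translations, frequency localized
interaction identities, and the addition of Fourier supports under
products. We replace these tools by a geometric argument. Up to a
controlled source, the low frequency energy density obeys a continuity
equation whose velocity is small compared with that of high frequency
waves. It is therefore a superposition of Dirac masses moving on slow
curves, and a local smoothing estimate holds around each curve. This
yields a weighted $L^2$ estimate, the weight being $|u|^{2\si}$. The size
of the source depends in turn on this estimate, so we argue by induction
on the length of the time interval.

Theorem~\ref{theo:gen} uses a different mechanism, specific to negative
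curvature: a wave of frequency $N$ has dispersed after a time of order
$1/N$.

\begin{nota}
We write $L=-\Delta_{\H^n}$, $p=2\si$, $q=p+2$ and $F(z)=|z|^pz$. The
distance is $d(x,y)$, the norm of $L^r(\H^n)$ is $\|\cdot\|_r$, and
$\langle f,g\rangle=\RE\int f\bar g$. On an interval with left endpoint
$t_0$, we set $\Gamma g(t)=\int_{t_0}^tU(t-t')g(t')dt'$. For
$2<\rho<2n/(n-2)$, we put
\begin{equation*}
 \gamma(\rho)=1-n\left(\frac12-\frac1\rho\right)\in\,]0,1[.
\end{equation*}
\end{nota}

Section~\ref{sec:review} collects the known results that we use, and
Section~\ref{sec:lin} contains the linear estimates. In
Section~\ref{sec:mor}, we state a Morawetz inequality and the main
\emph{a priori} bound. This bound is proved in Section~\ref{sec:int} for
integer $\si$, and in Section~\ref{sec:gen} for general $\si$. Both
theorems are deduced from it in Section~\ref{sec:CA}.

\section{A review of the theory in $H^1(\H^n)$}\label{sec:review}

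\begin{prop}[\cite{AP}]
For $2<\rho<\infty$, we have
$\|U(t)\|_{L^{\rho'}\to L^\rho}\lesssim\omega(t)$, where
$\omega(t)=|t|^{-n(1/2-1/\rho)}$ for $0<|t|<1$, and
$\omega(t)=|t|^{-3/2}$ for $|t|\ge1$.
\end{prop}

By the $TT^*$ argument, if $2<\rho<2n/(n-2)$ and
$2\le a\le2/(1-\gamma(\rho))$, then on any time interval
\begin{equation}\label{eq:stri}
 \|U(\cdot)f\|_{L^aL^\rho}\lesssim\|f\|_2,\qquad
 \|\Gamma g\|_{L^aL^\rho\cap L^\infty L^2}\lesssim\|g\|_{L^{a'}L^{\rho'}}.
\end{equation}

\begin{prop}[\cite{IS}]\label{prop:H1}
For $0<\si<2/(n-2)$ and $\varphi\in H^1(\H^n)$, \eqref{eq:nls} has a
global solution $u\in C(\R;H^1)$. Its mass and energy are conserved, and
$U(-t)u(t)$ converges in $H^1$ as $t\to\pm\infty$.
\end{prop}

The local theory also gives $u,\nabla u\in L^a_{\rm loc}L^\rho$ for the
pairs in \eqref{eq:stri}. We call these solutions \emph{$H^1$ solutions}.
\smallbreak

We use freely the following classical facts (see \cite{St,An,Da}). The
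Sobolev embeddings have the same exponents as on $\R^n$. The spectrum of
$L$ is $[(n-1)^2/4,\infty[$. For $1<r<\infty$,
\begin{equation*}
 \|f\|_r\lesssim\|\nabla f\|_r\approx\|L^{1/2}f\|_r,\qquad
 \|\nabla f\|_r+\|\nabla^2f\|_r\lesssim\|Lf\|_r.
\end{equation*}
The heat semigroup is contractive and analytic on $L^r$, and it maps $L^r$
to $L^{\tilde r}$, $\tilde r\ge r$, with norm
$O(t^{-\frac n2(1/r-1/\tilde r)})$. Convolutions with radial kernels
commute with $L$ and with one another.

Finally, let $D=(L-(n-1)^2/4)^{1/2}$. The kernel of $m(D)$ at distance $d$
is a constant multiple of
$\int_0^\infty m(\tau)\Phi_\tau(d)|{\bf c}(\tau)|^{-2}d\tau$, see
\cite{He,AP}. Here $|{\bf c}|^{-2}$ is a symbol of order $n-1$, and
$\Phi_\tau(d)$ is the mean over $\theta\in{\mathbb S}^{n-1}$ of
$(\cosh d-\theta_1\sinh d)^{i\tau-(n-1)/2}$. In particular,
\begin{equation}\label{eq:sph}
 |\d_\tau^j\Phi_\tau(d)|\le d^j\,\Phi_0(d),\qquad
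 \Phi_0(d)\lesssim(1+d)e^{-(n-1)d/2}.
\end{equation}

\section{Weighted estimates for high frequencies}\label{sec:lin}

Fix a nonnegative $\chi\in C_0^\infty(]1/2,2[)$ generating a dyadic
partition of unity, and let $\chi_M=\chi(D/M)$ for dyadic $M\ge2$. We
integrate by parts $j$ times with the operator $(-2it\tau)^{-1}\d_\tau$
and use \eqref{eq:sph}. This shows that the kernel of $U(t)\chi_M^2$ at
distance $d$ is bounded by
\begin{equation}\label{eq:ker}
 C_jM^n\min\left(\Big(\frac{d+M^{-1}}{M|t|}\Big)^j,\ (M|t|)^{-j}\right),
 \qquad\forall j\ge0.
\end{equation}

\subsection{The free flow}

\begin{lem}\label{lem:gain}
For $2<\rho<2n/(n-2)$ and $0<\nu<1$,
\begin{equation*}
 \|U(\cdot)\chi_Mf\|_{L^2(\R;L^\rho)}^2\lesssim
 M^{-\gamma(\rho)+\nu}\|f\|_2^2.
\end{equation*}
\end{lem}

\begin{proof}
Cut $\R$ into intervals of length $\ell=M^{\nu-1}$. On one interval, the
$TT^*$ argument for $U(\cdot)$ gives the bound
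$\int_{|t|\le\ell}\omega\lesssim\ell^{\gamma(\rho)}\le
M^{-\gamma(\rho)+\nu}$. This controls the blocks of $TT^*$ between equal
or adjacent intervals. For the other blocks, \eqref{eq:ker} and
interpolation with $L^2$ give
\begin{equation*}
 \|U(t)\chi_M^2\|_{L^{\rho'}\to L^\rho}\lesssim
 \left(M^n(M|t|)^{-j}\right)^{1-2/\rho}.
\end{equation*}
The integral of this bound over $|t|\ge\ell$ is $O(M^{-1})$ if $j$ is
large.
\end{proof}

The next lemma is a local smoothing estimate around a slow curve. For
$0<\nu<1/2$, set
\begin{equation}\label{eq:h}
 h(d)=d^{-1-\nu}e^{-d/2}.
\end{equation}

\begin{lem}\label{lem:curve}
Let $\delta>0$, and let $x:I\to\H^n$ be a curve with speed
$O(M^{1-\delta})$. Then, uniformly in $I$ and in the curve,
\begin{equation*}
 \int_I\int_{\H^n}h\big(d(x(t),y)\big)\,|U(t)\chi_Mf(y)|^2\,dy\,dt
 \lesssim M^{2\nu-1}\|f\|_2^2.
\end{equation*}
\end{lem}

\begin{proof}
On $\{d>1\}$, the weight belongs to $L^{r_1}(\H^n)$ for all large $r_1$.
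H\"older inequality and Lemma~\ref{lem:gain} with $\rho=2r_1'$ handle this
region, since $\gamma(\rho)=1-n/(2r_1)$.

Split the rest of the weight into pieces $h_\ell$, with $\ell$ dyadic in
$[M^{-1},1]$. The piece $h_\ell$ is supported in $\{\ell/2<d\le\ell\}$,
except for the first one, which is supported in $\{d\le M^{-1}\}$. Let
$h_{\ell,t}$ denote this piece centered at $x(t)$, and consider
\begin{equation*}
 S(t,t')=h_{\ell,t}^{1/2}\,U(t-t')\chi_M^2\,h_{\ell,t'}^{1/2}.
\end{equation*}
Its norm on $L^2$ is $O(\ell^{-1-\nu})$. This is clear for $\ell>M^{-1}$.
For $\ell=M^{-1}$, it follows from \eqref{eq:ker} with $j=0$, since
$\|h_\ell\|_1\lesssim M^{1+\nu-n}$.

If $|t-t'|\ge M^{\nu-1}\ell$, then the distance $d$ between two points of
the supports satisfies
\begin{equation*}
 \frac{d+M^{-1}}{M|t-t'|}\lesssim M^{-\nu}+M^{-\delta}.
\end{equation*}
By \eqref{eq:ker}, the integral of $\|S(t,t')\|$ over these times is
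$O(M^{-1})$. Schur's test bounds the contribution of $h_\ell$ by
$C\ell^{-\nu}M^{\nu-1}$, and we sum over $\ell$.
\end{proof}

\subsection{The Duhamel operator}

Let $2<\rho<2n/(n-2)$ and $\Lambda\ge2$. We will meet two kinds of
weighted norms on $I\times\H^n$:
\begin{align}
 \|f\|_{X(I)}^2&=\int_I\int V|f|^2,&
 &V>0,\quad\sup_t\|V(t)\|_{\rho/(\rho-2)}\le\Lambda;\label{eq:X1}\\
 \|f\|_{X(I)}^2&=\int_I\alpha(t)\|f(t)\|_\rho^2\,dt,&
 &0<\alpha\le\Lambda.\label{eq:X2}
\end{align}
The dual norm $X'$ is defined by $\int_I\int V^{-1}|g|^2$ in the first
case, and by $\int_I\alpha^{-1}\|g\|_{\rho'}^2$ in the second. In both
cases $\|f\|_X^2\le\Lambda\|f\|_{L^2L^\rho}^2$, so
\begin{equation}\label{eq:crude}
 \|U(\cdot)\|_{L^2\to X(I)}^2+\|\Gamma\|_{X'(I)\to X(I)}\lesssim
 \Lambda\min\big(1,|I|^{\gamma(\rho)}\big).
\end{equation}

\begin{lem}\label{lem:duh}
Let $T$ be a function of $L$ such that $0\le T\le1$ and
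$\|T\|_{L^\rho\to L^\rho}\lesssim1$. Assume that
$\|U(\cdot)T^{1/2}\|^2_{L^2\to X(I')}\le\eta$ for all intervals
$I'\subset I$ with $|I'|\le\Lambda^4$. Then
\begin{equation*}
 \|U(\cdot)T^{1/2}\|^2_{L^2\to X(I)}+\|\Gamma T\|_{X'(I)\to X(I)}
 \lesssim\eta\log\Lambda+\Lambda^{-1}.
\end{equation*}
\end{lem}

\begin{proof}
The two quantities are the norms, from $X'$ to $X$, of the operators with
kernel $U(t-t')T$ on $I^2$ and on $I^2\cap\{t'<t\}$ respectively. On a
product of two intervals of length at most $\Lambda^4$, this kernel
defines an operator of norm at most $\eta$, by factorization through
$L^2$.

As in \cite{KT}, use the Whitney decomposition of $\{t\ne t'\}$ into
dyadic squares. Keep the squares whose side lies between
$\Lambda^{-2/\gamma(\rho)}$ and $\Lambda^4$. There are $O(\log\Lambda)$
generations, and within one generation the sides have bounded overlap.
These squares therefore contribute $O(\eta\log\Lambda)$. On the remaining
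region, either $|t-t'|\lesssim\Lambda^{-2/\gamma(\rho)}$ or
$|t-t'|\gtrsim\Lambda^4$. There we bound the kernel by
$C\Lambda\,\omega(t-t')$, whose integral is $O(\Lambda^{-1})$.
\end{proof}

\section{Morawetz estimate and truncated energy}\label{sec:mor}

We use the weight of \cite{IS}. Let $w$ be the radial function such that
\begin{equation*}
 w'(d)=(\sinh d)^{1-n}\int_0^d(\sinh\tau)^{n-1}d\tau.
\end{equation*}
Then $\Delta w=1$, the gradient $\nabla w$ is bounded, and
$0\le\nabla^2w\le1$. Set $\M v=\nabla w\cdot\nabla v+v/2$.

\begin{lem}\label{lem:mor}
If $v\in C(I;H^2)\cap C^1(I;H^1)$ solves $i\d_tv=Lv+F(v)+R$, then
\begin{equation*}
 \int_I\|v\|_q^q\,dt\lesssim\sup_I\|v\|_2\|\nabla v\|_2
 +\int_I|\langle R,\M v\rangle|\,dt.
\end{equation*}
\end{lem}

\begin{proof}
The operator $\M$ is skew-adjoint. Since $\Delta w=1$, integration by
parts gives
\begin{equation*}
 \frac d{dt}\IM\int\bar v\,\M v=2\langle Lv+F(v)+R,\M v\rangle
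 =2\int\nabla^2w(\nabla v,\nabla\bar v)+\frac pq\|v\|_q^q
 +2\langle R,\M v\rangle.
\end{equation*}
It remains to integrate in time.
\end{proof}

For $f\in L^2$ and $N\ge1$, define the truncated energy
\begin{equation*}
 \E_N(f)=\inf_{g\in H^1}
 \left(\|\nabla g\|_2^2+\|g\|_q^q+N^2\|f-g\|_2^2\right).
\end{equation*}
Note that $\langle\min(L,N^2)f,f\rangle\le2\E_N(f)$. Both theorems follow
from the next statement.

\begin{prop}\label{prop:main}
Let $n,\si,s$ be as in Theorem~\ref{theo:int} or in
Theorem~\ref{theo:gen}. There exists $C_*$ with the following property.
For all $A,B\ge1$, there exists $\l_0$ such that if $\l\ge\l_0$, if $u$ is
an $H^1$ solution with $\|\varphi\|_{H^s}\le B$, and if
\begin{equation}\label{eq:boot}
 \E_N(u(t))\le AN^{2-2s},\qquad\forall N\ge\l,\quad\forall t\in I_0,
\end{equation}
on a compact interval $I_0=[0,T_0]$, then
\begin{equation*}
 \sup_{t\in I_0}\E_\l(u(t))\le C_*B^2\l^{2-2s},\qquad
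 \int_{I_0}\|u\|_q^q\,dt\le\l^4.
\end{equation*}
\end{prop}

In Sections~\ref{sec:int} and \ref{sec:gen}, we assume \eqref{eq:boot} and
$u\ne0$. Implicit constants may depend on $n,\si,s,A,B$, but not on $\l$,
$u$ or $I_0$. The parameter $\l$ is large, and $o(\cdot)$ refers to
$\l\to\infty$. We set
\begin{equation*}
 E=\l^{2-2s},\qquad\eps=s-s_c,\qquad Z(I)=\int_I\|u\|_q^q\,dt.
\end{equation*}
Note that $Z(I_0)$ is finite, and that $np/2-qs=2-2s-p\eps$.
\smallbreak

We record three elementary facts. First, at each time,
\begin{equation}\label{eq:split}
 u=u'+u'',\qquad\|\nabla u'\|_2^2+\|u'\|_q^q+\l^2\|u''\|_2^2\lesssim E.
\end{equation}
Second, let $T$ be a function of $L$ with $|T|\lesssim\min(1,L/N^2)$ for
some $1\le N\le\l$. We use \eqref{eq:boot} at $\l$ for the frequencies
below $\l$, and at each dyadic frequency above $\l$. This gives
\begin{equation}\label{eq:tail}
 \|Tu\|_{H^{s'}}\lesssim\frac\l N\,\l^{s'-s},\qquad0\le s'<s.
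\end{equation}
In particular $\|u\|_{H^{s'}}\lesssim\l$. Third, let $P$ be a function of
$L$ with $0\le P\le1$, $P\lesssim\l L^{-1/2}$ and $1-P\lesssim L/\l^2$.
The embedding $H^{np/(2q)}\subset L^q$ yields
\begin{equation}\label{eq:data}
 \|\nabla P\varphi\|_2^2+\l^2\|(1-P)\varphi\|_2^2\le CB^2E,\qquad
 \|P\varphi\|_q^q\lesssim\l^{(2-2s-p\eps)_+}=o(E),
\end{equation}
where $C$ depends neither on $A$ nor on $B$.

Finally, fix $r>n/2$ so close to $n/2$ that
$H^{s_c+\eps/2}\subset L^{pr}$, and set $\rho=2r'$. This is the exponent
$\rho$ of the two theorems.

\section{A priori bounds for integer powers}\label{sec:int}

In this section, we prove Proposition~\ref{prop:main} under the
assumptions of Theorem~\ref{theo:int}. Thus $F$ is a polynomial,
$s_c\ge1/2$ and $\eps<1/2$.

\subsection{Smoothing operators}

The parameters are chosen in the following order. First,
\begin{equation*}
 C_0=\frac{p+3}{\gamma(\rho)},\quad
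 l_0=\Big\lceil\frac{8(C_0+4p)}\eps\Big\rceil,\quad
 l_1=\Big\lceil\frac7\eps\Big\rceil,\quad J=4l_0+l_1+4.
\end{equation*}
Next comes a small number $\nu\le\eps/2$. We write $a\la b$ for
$a\lesssim\l^{C\nu}b$, where $C$ depends only on $n$ and $\si$. We take
$\nu$ so small that $C\nu\le\eps/8$ for the finitely many such constants
below. Then we set
\begin{equation*}
 \mu=\l^{1-\nu},\quad\delta=\nu/J,\quad
 N_j=\mu\l^{j\delta}\ \ (0\le j\le J),\quad\vartheta=\l^{-(C_0+4p+4)}.
\end{equation*}
In particular $N_J=\l$. Last, we fix an integer $m$ so large that every
factor $\l^{C-m\delta}$ below, with $C=C(n,\si)$, is at most
$\vartheta^3$.
\smallbreak

Let $\beta\in C_0^\infty(]-1,1[)$ be even, nonnegative and nonzero. Let
$B_N$ be the convolution with $\beta(Nd)$, normalized to have integral
one, and define
\begin{equation*}
 P_N=1-(1-B_N^2)^m.
\end{equation*}
Then $0\le P_N\le1$. The kernel of $P_N$ is smooth and supported in
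$\{d\le2m/N\}$, and its derivatives of order $l$ are $O(N^{n+l})$. By
Green's formula for spherical means, $1-B_N=G_NL$, where $G_N$ is the
convolution with a radial kernel supported in $\{d\le1/N\}$, of mass
$O(N^{-2})$. Hence
\begin{equation}\label{eq:P}
 1-P_N\lesssim(L/N^2)^m,\qquad
 |(1-P_N)f(x)|\lesssim N^{-2m}\sup_{d(x,y)\le2m/N}|L^mf(y)|.
\end{equation}
We abbreviate $P_j=P_{N_j}$, $v_j=P_ju$ and $z_j=u-v_j$. From
\eqref{eq:split}, \eqref{eq:tail} and Young inequality, we get
\begin{equation}\label{eq:vj}
\begin{gathered}
 \|\nabla v_j\|_2^2+\|v_j\|_q^q+N_j^2\langle(1-P_j)u,u\rangle\lesssim E,
 \qquad\|z_j\|_{pr}\lesssim\frac\l{N_j}\l^{-\eps/2},\\
 \|v_j\|_\infty\lesssim\l^{n/q}E^{1/q}+\l^{n/2-s}\lesssim\l^{2/p-2\eps/q},
 \quad\text{so}\quad\|v_j\|_\infty^{p/2}\lesssim\mu.
\end{gathered}
\end{equation}

Let $K$ be the operator with kernel
\begin{equation*}
 k(x,y)=\mu^n\exp\left(-\sqrt{1+\mu^2d(x,y)^2}\right).
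\end{equation*}
This kernel has integral comparable to one, and
$|\nabla^lk|\lesssim_l\mu^lk$. It changes by a bounded factor when one
point moves by $O(1/\mu)$. Define the majorant and the weight
\begin{equation*}
 W=K|u|,\qquad V=|u|^p+K(|u|^p).
\end{equation*}
By \eqref{eq:vj} with $j=J$, and since $n/r<2$,
\begin{equation}\label{eq:W}
 W^p\lesssim K(|u|^p)\lesssim
 \|v_J\|_\infty^p+\mu^{n/r}\|z_J\|_{pr}^p\lesssim\l^2.
\end{equation}
We also have $\|V\|_r\lesssim\l^p$. We use the norms \eqref{eq:X1} with
this weight and with $\Lambda\approx\l^p$.

Put $\A f(x)=\l^n\int_{d(x,y)\le2m/\mu}f(y)dy$. The slow variation of $k$
gives $\A f+\A Kf\la Kf$ for $f\ge0$. In particular
\begin{equation*}
 \A V\la K(|u|^p)\le V.
\end{equation*}
By Cauchy--Schwarz inequality and duality, $\A$ has norm $\la1$ on $X$ and
on $X'$. The same is then true of $P_j$ and of $\l^{-2}LP_j$.

The bounds on the kernel of $P_i$ give $|\nabla^lv_i|\la N_i^lW$, with a
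loss $\l^{n\nu}$ that does not depend on $l$. The same estimate therefore
holds for $Lv_i$ and for polynomials in $v_i,\bar v_i$, with $W$ replaced
by $\l^2W$ or by the corresponding power of $W$. By \eqref{eq:P} and the
choice of $m$, for $j>i$,
\begin{equation}\label{eq:neg}
 |(1-P_j)v_i|+|(1-P_j)Lv_i|\lesssim\vartheta^3W,\qquad
 |(1-P_j)F(v_i)|\lesssim\vartheta^3W^{p+1}.
\end{equation}
H\"older inequality gives
$\|W^{p+1}\|_{X'}+\|W\|_X+\|z_j\|_X\lesssim Z^{1/2}$. For an interval
$I\subset I_0$, we introduce
\begin{gather*}
 Y_j(I)^2=\|z_j\|_{X(I)}^2+\vartheta^2Z(I),\qquad
 y_j(I)=\frac{\l^2}E\,Y_j(I)^2,\\
 \eta_j(I)=\big\|U(\cdot)(1-P_j)^{1/2}\big\|^2_{L^2\to X(I)}.
\end{gather*}
The quantity $y_j$ is additive with respect to $I$, the quantity $\eta_j$
is subadditive, and $y_j\lesssim\l^2Z$.

\subsection{The truncated equation}

The function $v=v_j$ solves
\begin{equation}\label{eq:v}
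 i\d_tv=b+R,\qquad b=Lv+F(v),\quad R=P_jF(u)-F(v).
\end{equation}
Its energy density $e=\frac12|\nabla v|^2+\frac1q|v|^q$ satisfies
\begin{equation}\label{eq:e}
 \d_te=\DIV\J+\IM(\bar bR),\qquad\J=\RE(\d_t\bar v\,\nabla v).
\end{equation}

\begin{lem}\label{lem:err}
Let $i<j$. On any interval $I\subset I_0$,
\begin{equation*}
 \|R\|_{X'}+\l^{-1}\|R\|_{L^2(I\times\H^n)}+\|z_j\|_X\la Y_i.
\end{equation*}
If $\psi(t,x)$ is real and $|\nabla^l\psi|\lesssim_l\mu^l$ for all
$l\ge0$, then
\begin{equation*}
 \int_I\Big|\int\psi\IM(\bar bR)\,dx\Big|\,dt\la\l^2Y_i^2.
\end{equation*}
\end{lem}

\begin{proof}
Write $P=P_j$ and $\zeta=v-v_i=Pz_i-(1-P)v_i$. By \eqref{eq:neg},
\begin{equation}\label{eq:zeta}
 \|\zeta\|_X+\l^{-2}\|L\zeta\|_X\la Y_i.
\end{equation}
Since $z_j=z_i-\zeta$, this bounds $z_j$. Next, we decompose
\begin{equation}\label{eq:R}
 R=P\big(F(u)-F(v_i)\big)-\big(F(v)-F(v_i)\big)-(1-P)F(v_i).
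\end{equation}
We have $|F(u)-F(v_i)|\la V|z_i|$ and $|F(v)-F(v_i)|\la W^p|\zeta|$, which
gives the bound in $X'$. The bound in $L^2$ follows from \eqref{eq:W} and
from
\begin{equation*}
 |\A(V|z_i|)|^2\le(\A V)\,\A(V|z_i|^2)\la\l^2\A(V|z_i|^2).
\end{equation*}

For the last estimate, set $b_i=Lv_i+F(v_i)$. By \eqref{eq:W} and
\eqref{eq:zeta}, $\|b-b_i\|_X\la\l^2Y_i$. We may therefore replace $b$ by
$b_i$, and it remains to estimate $\langle R,g\rangle$, where
$g=i\psi b_i$. Note that $|\nabla^lg|\la N_i^l\l^2W$.

Let $F'$ be the real differential of $F$ at $v_i$. It is pointwise
symmetric, and Taylor formula gives
\begin{align*}
 |F(u)-F(v_i)-F'z_i|&\la(|u|+W)^{p-1}|z_i|^2,\\
 |F(v)-F(v_i)-F'\zeta|&\la W^{p-1}|\zeta|^2.
\end{align*}
Since $|g|+|Pg|\la\l^2W$, these remainders contribute
$\la\l^2(\|z_i\|_X^2+\|\zeta\|_X^2)$. By \eqref{eq:neg}, the terms
$(1-P)F(v_i)$ and $F'(1-P)v_i$ contribute $\la\l^2\vartheta^3Z$. What is
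left of \eqref{eq:R} is
\begin{equation*}
 \langle PF'z_i-F'Pz_i,g\rangle=\langle z_i,(1-P)(F'g)-F'(1-P)g\rangle.
\end{equation*}
Each derivative of $g$ or of $F'g$ costs a factor $N_i$. By \eqref{eq:P},
the second entry is thus $O(\vartheta^3W^{p+1})$, and this term
contributes $O(\vartheta^3Z)$.
\end{proof}

\begin{lem}\label{lem:step}
Let $i<j$ and $\l^{-1}\le\eta\lesssim1$. Assume that
$\eta_j(I')\le\eta$ for all intervals $I'\subset I$ with
$|I'|\le\l^{4p}$. Then
\begin{equation*}
 y_j(I)\la\eta+\eta^2y_i(I)+\l^2\vartheta^2Z(I).
\end{equation*}
If $t_0$ is the left endpoint of $I$, we also have
$\sup_{t\in I}\|z_j(t)-U(t-t_0)z_j(t_0)\|_2\la Y_i(I)$.
\end{lem}

\begin{proof}
Duhamel's formula reads
\begin{equation*}
 z_j=U(t-t_0)(1-P_j)u(t_0)-i\Gamma(1-P_j)\big(F(u)-F(v_i)\big)
 -i\Gamma(1-P_j)F(v_i).
\end{equation*}
We apply Lemma~\ref{lem:duh} with $T=1-P_j$. By \eqref{eq:vj}, the first
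term has norm $\la\eta^{1/2}E^{1/2}/\l$ in $X$. The second has norm
$\la\eta Y_i$. By \eqref{eq:crude} and \eqref{eq:neg}, the third has norm
$O(\l^p\vartheta^3Z^{1/2})$. This proves the first estimate. The second
follows from the same decomposition, using the duals of the homogeneous
bounds.
\end{proof}

\subsection{Transport of the energy and weighted estimate}

The following lemma is the heart of the proof.

\begin{lem}\label{lem:flux}
If $i+4\le j\le J$ and $|I|\le\l^{4p}$, then
\begin{equation*}
 \eta_j(I)\la\l^{-\eps}\big(1+y_i(I)\big).
\end{equation*}
\end{lem}

\begin{proof}
We use \eqref{eq:v} and \eqref{eq:e} for $v=v_{i+1}$. We set $N=N_{i+2}$
and $I=[t_0,t_1]$.
\smallbreak

\emph{Step 1: the current is slow.} We have
$|\J|\le|\nabla v|\,(|Lv|+|F(v)|+|R|)$. By \eqref{eq:vj},
$|\nabla v||F(v)|\lesssim\mu e$. An integration by parts gives
\begin{equation*}
 |P_{i+2}Lv(x)|\lesssim N^{n+1}\int_{d(x,y)\le2m/N}|\nabla v(y)|\,dy.
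\end{equation*}
Therefore, with
\begin{equation*}
 e^\sharp(x)=e(x)+N^n\int_{d(x,y)\le2m/N}e(y)\,dy,\qquad
 R^\sharp=|R|+|(1-P_{i+2})Lv|,
\end{equation*}
we have $|\J|\le CNe^\sharp+(R^\sharp)^2/N$. Truncating the length of
$\J$, we write $\J=\J_1+\J_2$, with continuous terms such that
$|\J_1|\le CNe^\sharp$ and $|\J_2|\le(R^\sharp)^2/N$. We now use the slow
variation of $k$, Lemma~\ref{lem:err}, and \eqref{eq:neg} together with
$|I|\le\l^{4p}$. We obtain
\begin{equation}\label{eq:J}
 K|\J_1|\lesssim N\,Ke,\qquad
 \mu\|\J_2\|_{L^1(I\times\H^n)}\la E(1+y_i).
\end{equation}
It is important that the first bound involves no loss $\l^{C\nu}$.
\smallbreak

\emph{Step 2: superposition of curves.} We claim that for every bounded
continuous function $g\ge0$,
\begin{equation}\label{eq:sup}
 \int_I\int(Ke)\,g\la E(1+y_i)\,\sup_{x(\cdot)}\int_Ig(t,x(t))\,dt,
\end{equation}
where the supremum is over the curves with speed at most $C_1N$, for a
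suitable constant $C_1$.

With a smooth cutoff in $d$, split $k=k_0+k_1$, where $k_0$ is supported
in $\{d\le1\}$ and $k_1$ in $\{d\ge1/2\}$. Let $K_1$ be the operator with
kernel $k_1$. We work in the hyperboloid model $\{[x,x]=1,\ x_0>0\}$,
where $[x,y]=x_0y_0-x'\cdot y'$. For $\xi\in T_y\H^n$, the formula
\begin{equation*}
 \Xi_{y,\xi}(x)=[x,y]\,\xi-[x,\xi]\,y
\end{equation*}
defines a Killing field. It equals $\xi$ at $y$, and its length is
$O(|\xi|)$ for $d(x,y)\le1$. Since $k_0$ is invariant under isometries,
and Killing fields are divergence free,
\begin{equation*}
 -\xi\cdot\nabla_yk_0(x,y)=\DIV_x\big(k_0(x,y)\,\Xi_{y,\xi}(x)\big).
\end{equation*}
Applying $K$ to \eqref{eq:e}, we find that $\tilde e=Ke$ solves
$\d_t\tilde e=\DIV\tilde\J+\Sigma$, where
\begin{gather*}
 \tilde\J(x)=\int k_0(x,y)\,\Xi_{y,\J_1(y)}(x)\,dy,\\
 \Sigma=K\IM(\bar bR)+K\DIV\J_2+K_1\DIV\J_1.
\end{gather*}
By \eqref{eq:J}, $|\tilde\J|\le C_1N\tilde e$. We may assume $\tilde e>0$,
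by adding to $\tilde e$ a smooth, positive, time independent function of
arbitrarily small integral. The vector field $-\tilde\J/\tilde e$ is then
bounded by $C_1N$, smooth in $x$ and continuous in $t$. It generates a
global flow.

Let $\phi(t,x)$ be the integral of $g$, between the times $t$ and $t_1$,
along the trajectory through $(t,x)$. Then $\|\phi\|_{L^\infty}$ is at
most the supremum in \eqref{eq:sup}. The method of characteristics gives
\begin{equation*}
 \int_I\int\tilde e\,g=\int\tilde e(t_0)\,\phi(t_0)+\int_I\int\Sigma\,\phi.
\end{equation*}
The first term is $O(E\|\phi\|_{L^\infty})$. In the second, we move $K$
and $K_1$ onto $\phi$, and note that
$|\nabla^lK\phi|\lesssim_l\mu^l\|\phi\|_{L^\infty}$. By
Lemma~\ref{lem:err} and \eqref{eq:J}, the first two terms of $\Sigma$
contribute $\la E(1+y_i)\|\phi\|_{L^\infty}$. The last one contributes
$O(e^{-\mu/4}NE|I|\,\|\phi\|_{L^\infty})$, which is smaller. This proves
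\eqref{eq:sup}.
\smallbreak

\emph{Step 3: the energy density controls the weight.} Let $H$ be the
convolution with the function \eqref{eq:h}. We claim that
\begin{equation}\label{eq:point}
 |v|^p\lesssim\l^{2s_c-1}He.
\end{equation}
If a $C^1$ function $f$ vanishes at infinity, integration along the
geodesics issued from $x$ gives
\begin{equation*}
 |f(x)|\lesssim\int|\nabla f(y)|\,\big(\sinh d(x,y)\big)^{1-n}dy.
\end{equation*}
For $n=3$, we take $f=v$ and apply Cauchy--Schwarz inequality. Since
$\int_0^\infty(\sinh\tau)^{-2}h(\tau)^{-1}d\tau<\infty$, we get
$|v|^2\lesssim He$. For $n=2$, we take $f=|v|^{p/2+2}$, so that
$|\nabla f|\lesssim e$ and $f\lesssim He$. We conclude with
$\|v\|_\infty^{p/2-2}\lesssim\l^{1-4/p}=\l^{2s_c-1}$, which holds because
$p\ge4$.

By \eqref{eq:neg}, $|v|^p\la K(|v|^p)+\vartheta^3W^p$. Hence
\begin{equation*}
 V\la K(|v|^p)+V',\qquad
 V'=|z_{i+1}|^p+K(|z_{i+1}|^p)+\vartheta^3W^p.
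\end{equation*}
By \eqref{eq:vj}, $\|V'\|_r\la\l^{-\eps}$. In view of \eqref{eq:stri}, the
contribution of $V'$ to $\eta_j$ is $\la\l^{-\eps}$.

To treat $K(|v|^p)$, let $\|f\|_2=1$ and write
\begin{equation*}
 (1-P_j)^{1/2}f=f_0+\sum_{M\ge N_{i+3}}f_M,\qquad
 f_M=\chi_M(1-P_j)^{1/2}f.
\end{equation*}
The spectrum of $f_0$ lies in $\{D\le2N_{i+3}\}$. Thus
$\|f_0\|_2\lesssim\l^{-m\delta}$ by \eqref{eq:P}, and $f_0$ contributes
$O(\vartheta^3)$ by \eqref{eq:stri}. For $M\ge N_{i+3}$ we have
$N\le M^{1-\delta/2}$, so Lemma~\ref{lem:curve} applies to the curves in
\eqref{eq:sup}. We use \eqref{eq:point}, the identity $KH=HK$, and
\eqref{eq:sup} with $g=H(|U(t)f_M|^2)$:
\begin{align*}
 \int_I\int K(|v|^p)\,|U(t)f_M|^2
 &\lesssim\l^{2s_c-1}\int_I\int(Ke)\,H\big(|U(t)f_M|^2\big)\\
 &\la\l^{2s_c-1}E(1+y_i)\,M^{2\nu-1}.
\end{align*}
Summing the square roots over $M$, we obtain a total contribution
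$\la\l^{2s_c-2}E(1+y_i)=\l^{-2\eps}(1+y_i)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main} for integer $\si$}

We begin with very short intervals. If $|I|\le\l^{-C_0}$, the right hand
side of \eqref{eq:crude} is $O(\l^{-3})$. Since
$\|F(u)\|_{X'}\le\|u\|_X<\infty$, Duhamel's formula and the conservation
of mass give $Z(I)\le\|u\|_X^2\lesssim\l^{-3}$. Hence
$y_0(I)\lesssim1$ on such intervals. By additivity, we also have
$\l^2\vartheta^2Z(I)\lesssim\l^{-1}$ whenever $|I|\le\l^{4p}$.
\smallbreak

We now lengthen the intervals. Set
$\ell_l=\min(\l^{-C_0+l\eps/8},\l^{4p})$. We show by induction on
$l\le l_0$ that
\begin{equation}\label{eq:ind}
 y_{4l}(I)\lesssim1\qquad\text{whenever }|I|\le\ell_l.
\end{equation}
The case $l=0$ has just been treated. Assume \eqref{eq:ind}, and let
$|I|\le\ell_{l+1}$. By additivity, $y_{4l}(I)\lesssim\l^{\eps/8}$.
Lemma~\ref{lem:flux} gives $\eta_{4l+4}(I)\lesssim\l^{-3\eps/4}$, and then
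Lemma~\ref{lem:step} gives
\begin{equation*}
 y_{4l+4}(I)\la\l^{-3\eps/4}+\l^{-3\eps/2+\eps/8}+\l^{-1}.
\end{equation*}
This closes the induction. Since $\ell_{l_0}=\l^{4p}$, one more
application of Lemma~\ref{lem:flux} shows that
\begin{equation*}
 \eta_j(I)\lesssim\l^{-7\eps/8}\qquad
 \text{for }4l_0+4\le j\le J\text{ and }|I|\le\l^{4p}.
\end{equation*}

From now on we work on the whole of $I_0$. For $j\ge4l_0+4$,
Lemma~\ref{lem:step} yields
\begin{equation*}
 y_j\lesssim\l^{-3\eps/4}+\l^{-\eps}y_{j-1}+\l^3\vartheta^2Z.
\end{equation*}
We iterate this inequality $l_1$ times, starting from
$y_{4l_0+3}\lesssim\l^2Z$. With $i=J-1$, we obtain
\begin{equation}\label{eq:yfinal}
 y_i\lesssim\l^{-3\eps/4}+\l^{-5}Z.
\end{equation}
Apply Lemma~\ref{lem:mor} to $v=v_J$. We have $|\M v|\la\l W$ and
$|z_J|^q\la V|z_J|^2$. By Lemma~\ref{lem:err},
\begin{equation*}
 Z\lesssim\int_{I_0}\left(\|v_J\|_q^q+\|z_J\|_q^q\right)dt
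 \la\l+\l Y_iZ^{1/2}+Y_i^2,
\end{equation*}
so $Z\la\l+\l^2Y_i^2=\l+Ey_i$. Since $E\le\l$ and $Z<\infty$,
\eqref{eq:yfinal} gives $Z\lesssim\l^2$, and then
$y_i\lesssim\l^{-3\eps/4}$.

Finally, use \eqref{eq:e} and Lemma~\ref{lem:err} with $\psi=1$. The
energy of $v_J$ varies on $I_0$ by an amount $\la Ey_i$, which is $o(E)$.
By Lemma~\ref{lem:step},
\begin{equation*}
 \l\|z_J(t)\|_2\le\l\|z_J(0)\|_2+o(E^{1/2}).
\end{equation*}
We take $g=v_J(t)$ in the definition of $\E_\l(u(t))$, and conclude with
\eqref{eq:data}.\qed

\section{A priori bounds for general powers}\label{sec:gen}

We now prove Proposition~\ref{prop:main} under the assumption
\eqref{eq:thr}. The notation of Section~\ref{sec:int} is released. Set
\begin{equation*}
 \gamma=\gamma(q)=1-\frac{np}{2q}=\frac pq(1-s_c),\qquad
 \kappa=E^{1/(2-2s_c)}.
\end{equation*}
Condition \eqref{eq:thr} means that $s>1-\gamma$, and that
$\kappa^{5+s_c}\le\l^{2-4\theta}$ for some $\theta>0$ independent of $\l$.
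With $N=\kappa^2\l^\theta$, this implies
\begin{equation}\label{eq:N}
 N\le\l^{1-\theta},\qquad N^2\kappa^2\le\l^{2-2\theta}E^{1/2}.
\end{equation}
This time we truncate with resolvents:
\begin{gather*}
 P=(1+L/\l^2)^{-1},\qquad Q=(1+L/N^2)^{-1},\\
 v=Pu,\qquad z=u-v=\l^{-2}Lv,\qquad g=F(u)-F(v).
\end{gather*}
The operators $P$ and $Q$ are contractions on every Lebesgue space. The
bounds on the heat semigroup give
\begin{gather*}
 \|P\|_{L^{q'}\to L^2}+\|P\|_{L^2\to L^q}\lesssim\l^{1-\gamma},\\
 \|L^{1/2}P\|_{L^{q'}\to L^{q'}}\lesssim\l,\qquad
 \|L^{1/2}Q\|_{L^q\to L^q}\lesssim N.
\end{gather*}
By \eqref{eq:split}, and by \eqref{eq:tail} with $s'=1-\gamma$,
\begin{equation*}
 \|\nabla v\|_2^2+\l^2\|z\|_2^2+\|u\|_q^q\lesssim E.
\end{equation*}
We use the norms \eqref{eq:X2} on $I_0$, with the exponent $q$ in place of
$\rho$, with $\Lambda\approx\l^2$, and with
\begin{equation*}
 \alpha(t)=\|u(t)\|_q^p\lesssim E^{p/q}=\kappa^{2\gamma}.
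\end{equation*}
Thus $\|u\|_X^2=Z$ and $\|g\|_{q'}\lesssim\alpha\|z\|_q$. Set
\begin{equation*}
 Y=\|z\|_X,\qquad G=\|\nabla v\|_X,\qquad H=\l^2Y+\kappa^2Z^{1/2}.
\end{equation*}
These quantities are finite, because $u\in C(I_0;H^1)$.

\subsection{Two derivatives}

The Gagliardo--Nirenberg inequality gives
$\|F(v)\|_q\lesssim\|Lv\|_q^{1-\gamma}\|v\|_q^{p+\gamma}$. Therefore
\begin{equation}\label{eq:GN}
 \|F(v)\|_X\lesssim(\l^2Y)^{1-\gamma}(\kappa^2Z^{1/2})^\gamma.
\end{equation}
Put $b=Lv+PF(v)$, so that $i\d_tv=b+Pg$. Since
$\|Pg\|_q\lesssim\l^{2-2\gamma}\alpha\|z\|_q\lesssim\l^2\|z\|_q$, we have
$\|\d_tv\|_X\lesssim H$. Using $LP=\l^2(1-P)$, we compute
\begin{equation*}
 (i\d_t-L)b=\l^2(1-P)g+iP\big(F'(v)\d_tv\big).
\end{equation*}
The right hand side has norm $O(H)$ in $X'$. Moreover,
\begin{equation*}
 \|b(0)\|_2\lesssim\l E^{1/2}+\l^{1-\gamma}E^{(p+1)/q}\lesssim\l E^{1/2}.
\end{equation*}

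At frequency $M$, the multiplier $(1-Q)^{1/2}$ is $O(\min(1,M/N))$. We sum
the bounds of Lemma~\ref{lem:gain} over $M$, and use \eqref{eq:stri} for
the part $D\le2$. For small $\nu>0$, this gives
\begin{equation*}
 \big\|U(\cdot)(1-Q)^{1/2}\big\|_{L^2\to X}^2\lesssim
 \kappa^{2\gamma}N^{-\gamma+\nu}\le\l^{-\theta\gamma+\nu}.
\end{equation*}
Set $\theta'=\theta\gamma/4$ and take $\nu=\theta'$. By
Lemma~\ref{lem:duh},
\begin{equation*}
 \|(1-Q)b\|_X\lesssim\l^{-\theta'}\left(\l E^{1/2}+H\right).
\end{equation*}
On the other hand, $\|Qb\|_X\lesssim NG+\|F(v)\|_X$ and
$\l^2Y\le\|b\|_X+\|F(v)\|_X$. With \eqref{eq:GN} and Young inequality, we
infer
\begin{equation}\label{eq:H1}
 H\lesssim\l^{1-\theta'}E^{1/2}+NG+\kappa^2Z^{1/2}.
\end{equation}

\subsection{One derivative}

We have
\begin{equation*}
 \int_{I_0}\alpha^{1/\gamma}dt=\int_{I_0}\|u\|_q^{q/(1-s_c)}dt
 \lesssim\kappa^{2s_c}Z.
\end{equation*}
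Cut $I_0$ into $O(1+\kappa^{2s_c}Z)$ intervals $I$ on which
$\|\alpha\|_{L^{1/\gamma}(I)}\le c$, where $c$ is a small constant. The
source term in the equation for $L^{1/2}v$ satisfies
\begin{equation*}
 \|L^{1/2}PF(u)\|_{q'}\lesssim\|\nabla F(v)\|_{q'}+\l\|g\|_{q'}
 \lesssim\alpha\left(\|\nabla v\|_q+\l\|z\|_q\right).
\end{equation*}
H\"older inequality in time and \eqref{eq:stri} with $a=2/(1-\gamma)$
yield
\begin{equation*}
 \|\nabla v\|_{X(I)}\lesssim
 E^{1/2}+c\left(\|\nabla v\|_{X(I)}+\l\|z\|_{X(I)}\right).
\end{equation*}
We absorb the middle term and sum the squares. Since
$\kappa^{2s_c}E=\kappa^2$, we get
$G\lesssim E^{1/2}+\kappa Z^{1/2}+\l Y$. Insert this into \eqref{eq:H1}.
By \eqref{eq:N}, the term $N\l Y\le(N/\l)H$ can be absorbed, and
$N\kappa\le\l$. Hence
\begin{equation}\label{eq:H2}
 H\lesssim\l^{1-\theta'}E^{1/2}+N\kappa Z^{1/2},\qquad
 G+\l Y\lesssim E^{1/2}+\kappa Z^{1/2}.
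\end{equation}

\subsection{Proof of Proposition~\ref{prop:main} for general $\si$}

Apply Lemma~\ref{lem:mor} to $v$, with $R=Pg-\l^{-2}LPF(v)$. After an
integration by parts in the second term,
\begin{equation*}
 |\langle R,\M v\rangle|\lesssim
 \|g\|_{q'}\|\nabla v\|_q+\l^{-2}\|\nabla F(v)\|_{q'}\|Lv\|_q
 \lesssim\alpha\|z\|_q\|\nabla v\|_q.
\end{equation*}
Since $\|z\|_q^q\lesssim\alpha\|z\|_q^2$, \eqref{eq:H2} gives
\begin{equation*}
 Z\lesssim E^{1/2}+GY+Y^2\lesssim E^{1/2}+\l^{-1}(E+\kappa^2Z).
\end{equation*}
We have $\kappa^2=o(\l)$ and $E^{1/2}\le\l$, so $Z\lesssim E^{1/2}$. By
\eqref{eq:N} and \eqref{eq:H2}, it follows that $H^2=o(\l^2E)$.

Consider the modified energy
\begin{equation*}
 {\mathcal H}(t)=\frac12\langle LPu,u\rangle+\frac1q\|v\|_q^q
 =\frac12\|\nabla v\|_2^2+\frac{\l^2}2\|z\|_2^2+\frac1q\|v\|_q^q.
\end{equation*}
Since $Lu=i\d_tu-F(u)$ and $\langle i\d_tu,P\d_tu\rangle=0$, we have
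${\mathcal H}'=-\langle g,\d_tv\rangle$. The variation of ${\mathcal H}$
on $I_0$ is therefore $O(YH)=O(H^2/\l^2)=o(E)$. As
$\E_\l(u(t))\le q\,{\mathcal H}(t)$, the proposition follows from
\eqref{eq:data}.\qed

\section{Asymptotic completeness in $H^s(\H^n)$}\label{sec:CA}

We prove Theorems~\ref{theo:int} and \ref{theo:gen} together. In this
section, constants may depend on a bound $B\ge1$ for the $H^s$ norms of
the data.

\subsection{Uniform bounds for $H^1$ solutions}

Let $u$ be an $H^1$ solution, and take $A=2C_*B^2$ in
Proposition~\ref{prop:main}. The function
\begin{equation*}
 t\mapsto\sup_{N\ge\l_0}N^{2s-2}\E_N(u(t))
\end{equation*}
is continuous. Indeed, each $\E_N^{1/2}$ is $N$-Lipschitz on $L^2$, and
$\E_N(u(t))$ is bounded by a multiple of the conserved energy, uniformly
in $N$ and $t$. By \eqref{eq:data}, this function is at most $A/2$ at
$t=0$, after increasing $C_*$ and $\l_0$ if necessary. If it is at most
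$A$ on $[0,T_0]$, then it is at most $A/2$ there, by
Proposition~\ref{prop:main} applied to every $\l\ge\l_0$. The bound thus
holds for all $t\ge0$, and for $t\le0$ by time reversal. Consequently,
\begin{equation}\label{eq:unif}
 \|u\|_{L^q(\R\times\H^n)}+\|u\|_{L^\infty(\R;H^{s'})}\lesssim1,
 \qquad0\le s'<s.
\end{equation}

Recall the exponents $r$ and $\rho$ of Section~\ref{sec:mor}. By
\eqref{eq:unif}, $u$ is bounded in $L^\infty(\R;L^2\cap L^{r_1})$ for some
$r_1>pr>2$. Interpolating with $L^q(\R\times\H^n)$, we see that $|u|^p$ is
bounded in $L^\beta(\R;L^r)$ for all large $\beta$. Fix a finite $\beta$
so large that the exponent $a$ given by $2/a+1/\beta=1$ is allowed in
\eqref{eq:stri}. H\"older inequality gives
\begin{equation*}
 \big\||u|^pf\big\|_{L^{a'}L^{\rho'}}\le
 \big\||u|^p\big\|_{L^\beta L^r}\|f\|_{L^aL^\rho}.
\end{equation*}
Let $u$ and $\tilde u$ be two $H^1$ solutions. Cut $\R$ into a bounded
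number of intervals on which $|u|^p+|\tilde u|^p$ is small in
$L^\beta L^r$. Applying \eqref{eq:stri} to $u-\tilde u$ and to $L^{1/2}u$
on each of them, we obtain, globally in time,
\begin{equation}\label{eq:lip}
 \|u-\tilde u\|_{L^\infty L^2\cap L^aL^\rho}\lesssim
 \|\varphi-\tilde\varphi\|_2,\qquad
 \|u\|_{L^\infty H^1}\lesssim\|\varphi\|_{H^1}.
\end{equation}

\subsection{Passage to the limit}

We conclude by nonlinear interpolation, in the spirit of \cite{Ta}. Let
$\varphi\in H^s$. For dyadic $N$, let $\Pi_N$ be the spectral projector on
$\{L\le N^2\}$, and let $u^N$ be the $H^1$ solution with datum
$\Pi_N\varphi$. By \eqref{eq:lip}, $u^N$ converges to some $u$ in
$L^\infty L^2\cap L^aL^\rho$.

Use the second estimate in \eqref{eq:lip} if $N\le M$, and compare $u^N$
with $u^M$ if $N>M$. In both cases,
\begin{equation*}
 M^s\big\|(\Pi_{2M}-\Pi_M)u^N\big\|_{L^\infty L^2}\lesssim c_M:=
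 M^{s-1}\|\Pi_M\varphi\|_{H^1}+M^s\|(1-\Pi_M)\varphi\|_2.
\end{equation*}
Since $0<s<1$, we have $\sum_Mc_M^2\lesssim\|\varphi\|_{H^s}^2$. Hence
$u^N\to u$ in $L^\infty(\R;H^s)$. In particular
$F(u^N)\to F(u)$ in $L^2_{\rm loc}L^{\rho'}$, so $u\in C(\R;H^s)$ solves
\eqref{eq:nls}. It satisfies the announced bounds, by the above estimate,
\eqref{eq:unif} and Fatou's lemma.

The first estimate in \eqref{eq:lip} passes to the limit, and the tails of
$\sum_Mc_M^2$ are uniformly small on compact subsets of $H^s$. This gives
the continuity of $\varphi\mapsto u$. If $u$ and $\tilde u$ are two
solutions in $C(\R;H^s)\cap L^2_{\rm loc}L^\rho$, then
$|u|^p+|\tilde u|^p\in L^\infty_{\rm loc}L^r$. The norm of $\Gamma$ from
$L^2L^{\rho'}$ to $L^2L^\rho$ tends to zero with the length of the time
interval, so uniqueness follows.

Finally, by Proposition~\ref{prop:H1}, each $U(-t)u^N(t)$ converges in
$H^1$ as $t\to\pm\infty$. These functions converge to $U(-t)u(t)$ in
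$H^s$, uniformly in $t$. Therefore $U(-t)u(t)$ has limits $u_\pm$ in $H^s$
as $t\to\pm\infty$. This completes the proof of Theorems~\ref{theo:int}
and \ref{theo:gen}.\qed

\end{document}
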